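\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Quantum statistics and the thermal Dicke transition at arbitrary coupling and filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the thermodynamics of $N$ bosons or fermions that occupy $N_s$ degenerate $d$-level sites and couple to one cavity mode with arbitrary strength. An explicit Landau function gives the logarithm of the partition function with a logarithmic error bound valid at every filling. For two levels we find the critical line in closed form and determine the partition function up to a factor $1+o(1)$, uniformly in the filling and through the critical point. This yields the scaling form of the specific heat along the whole crossover from the Dicke case to the dense Bose limit. Bosons have a sharp transition whenever $N$ and $N_s$ both diverge, at any relative rate. For more levels, the statistics can change the order of the transition. At ultra-strong coupling, a five-level Bose model has a tricritical point at $N/N_s=\frac52(\sqrt{5/3}-1)$, whereas fermions near half filling have a continuous transition for every parity-symmetric atom.
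\end{abstract}

\maketitle

The Dicke model \cite{Dic54} is the standard example of a phase transition driven by a collective coupling between atoms and light. For distinguishable two-level atoms, its free energy and critical line have been known since 1973 \cite{HL73,WH73,HL73a,CGW73}. Later work on distinguishable atoms has produced the fluctuation determinant in each of the two phases \cite{PF82,AP11}, an effective action near the transition \cite{SPL20}, first-order and tricritical transitions for three levels \cite{HB17,FP23}, and thermal spectra of the open model \cite{ONSD26}. Experiments with degenerate gases \cite{BGBE10} raise the question of particle statistics, which has been studied for moving atoms in a cavity \cite{PSZ13} and for collective emission \cite{LSGB26}.

The closest earlier work is that of Aparicio Alcalde, Bucher, Emary and Brandes \cite{ABEB12}, who distributed $N$ indistinguishable particles over $N_s$ two-level sites. In the limit of infinite coupling, they found no thermal transition for bosons on one site, recovered the Dicke case for $N_s\gg N$, and followed the crossover numerically. They posed the extension to finite coupling, multiple levels and bosonic degeneracy as an open problem. In this paper we treat the three extensions together. The main results are the free energy bound, \eq{main1}, the uniform asymptotic partition function, \eq{main2}, the resulting specific heat, \eq{window}, and criteria (i)--(iii) for the order of the transition.

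We work with the Hamiltonian ($\hbar=k_B=1$)
\begin{equation}\label{H}
\mathcal H=\omega a^\dagger a+\hat A+\frac{g}{\sqrt N}(a+a^\dagger)\hat D .
\end{equation}
Here $A$ and $D$ are Hermitian $d\times d$ matrices, $d\ge2$, and $\hat X=\sum_{i=1}^{N_s}\sum_{j,l}X_{jl}c^\dagger_{ij}c_{il}$ acts on $N$ bosons or fermions. The model of Ref.~\cite{ABEB12} has $A=\frac12\omega_0\sigma_z$ and $D=\sigma_x$, and its ultra-strong coupling limit corresponds to $A=0$. The natural parameters are
\begin{equation}\label{par}
\eta=\pm\frac{N}{dN_s},\qquad r=\frac{\eta}{1+\eta},\qquad
\cN=\frac{N}{1+\eta},\qquad b=(1+\eta)\beta,\qquad \gamma=\frac{2g^2}{\omega},
\end{equation}
with the upper sign for bosons and the lower sign for fermions. Distinguishable atoms are included as $\eta=0$. Fermions are taken at or below half filling, since particle-hole exchange covers the other fillings. Thus $\eta\ge-\frac12$ and $-1\le r<1$.

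The meaning of these parameters can be seen from number fluctuations. Bunching or Pauli blocking multiplies the variance of each occupation number by $1+\eta$. This rescales the temperature at which order sets in, and it leaves $\cN$ effectively independent degrees of freedom. For bosons, $1/\cN=1/N+1/(dN_s)$.

{\em The partition function and the Landau free energy.--}
Let $Z=\Tr e^{-\beta\mathcal H}$, and let $\Xi(X)=\Tr e^{\hat X}$ be the trace over the atoms alone, so that $\Xi(0)$ is the number of configurations. We define
\begin{align}
\psi(u)&=-\eta^{-1}\ln[1-\eta(e^u-1)],\qquad
\Lambda(X)=\min_\mu\Big[\frac1d\tr\psi(\mu+X)-\mu\Big],\label{Lambda}\\
\Phi(x)&=\frac{bx^2}{2\gamma}-(1+\eta)\Lambda\big(-\beta(A+xD)\big).\label{Phi}
\end{align}
We set $\psi=+\infty$ where the logarithm is undefined, and $\psi(u)=e^u-1$ for $\eta=0$. Our first result is that, for all $N$, $N_s$, $g>0$ and $\beta>0$,
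\begin{equation}\label{main1}
\Big|\ln\frac{\beta\omega Z}{\Xi(0)}+\cN\min_x\Phi(x)\Big|
\le\frac{\beta\omega}{2}+\frac12\ln(19d\cN)+\ln\big(\sqrt2+4\|D\|\sqrt{\gamma b\cN}\big).
\end{equation}
At fixed $b$ the error is $O(\ln\cN)$, however large $N/N_s$ may be.

The derivation has three steps. First, we replace the photon by a static field $x$, following Hepp and Lieb \cite{HL73a}. Put
\begin{equation}\label{Zcl}
Z_{\rm cl}=\frac1{\beta\omega}\sqrt{\frac{b\cN}{2\pi\gamma}}\int w(x)\,dx,\qquad
w(x)=e^{-b\cN x^2/2\gamma}\,\Xi\big(-\beta(A+xD)\big).
\end{equation}
Jensen's inequality in coherent states $|\alpha\rangle$, with $x=2g\,{\rm Re}\,\alpha/\sqrt N$, gives a lower bound on $Z$. The Golden-Thompson inequality, applied to the kinetic and potential parts of $\mathcal H$ with $\omega a^\dagger a=\frac12(p^2+\omega^2q^2-\omega)$, gives an upper bound. Together,
\begin{equation}\label{sandwich}
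Z_{\rm cl}\le Z\le e^{\beta\omega/2}Z_{\rm cl}.
\end{equation}

Second, we evaluate $\Xi$. For $\eta=0$, $\Xi(X)=\Xi(0)e^{N\Lambda(X)}$ exactly. For $\eta\neq0$, let $X_j$ be the eigenvalues of $X$ and let $\mu$ be the minimizer in \eq{Lambda}. In the grand canonical ensemble with weight $|r|e^{\mu+X_j}$ per particle, the occupations are independent geometric or Bernoulli variables with means $n_j=|\eta|\psi'(\mu+X_j)$. Their total $M$ has mean $N$. With $P_X={\rm Prob}(M=N)$, the product form of the grand partition sum gives
\begin{equation}\label{PX}
\Xi(X)/\Xi(0)=e^{N\Lambda(X)}P_X/P_0 .
\end{equation}
For bosons some $n_j$ is at least $\eta$. The corresponding occupation takes no value with probability above $1/(1+\eta)$, and hence neither does $M$. For fermions the bound $P_X\le1/(1+\eta)$ is trivial.

The law of $M$ is log-concave, being a convolution of log-concave laws. Jensen's inequality for the piecewise linear interpolation of its logarithm gives $\ln P_X\ge-H(M)$, where $H$ is the Shannon entropy. An integer variable obeys $H(M)\le\frac12\ln[2\pi e({\rm Var}M+\frac1{12})]$ \cite{CT06}. Moreover ${\rm Var}M=N_s\sum_jn_j(1\pm n_j)\le d\cN(1+\eta)^2$, and the right side is at least $1$. Since $2\pi e\cdot\frac{13}{12}<19$, we obtain
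\begin{equation}
(19d\cN)^{-1/2}\le(1+\eta)P_X\le1 .
\end{equation}

Third, we estimate the integral over $x$. The function $\Lambda$ is convex and monotone, and $\Lambda(X+c)=\Lambda(X)+c$ for scalars $c$. It is therefore 1-Lipschitz in the operator norm. At a minimizer $x_*$ of $\Phi$, convexity of $\Lambda$ gives $\Phi(x)\le\Phi(x_*)+b(x-x_*)^2/2\gamma$. The Lipschitz bound gives $\Phi(x)\ge\Phi(0)+bx^2/4\gamma$ for $|x|\ge4\gamma\|D\|$. Consequently
\begin{equation}
1\le\sqrt{\frac{b\cN}{2\pi\gamma}}\int e^{-\cN[\Phi(x)-\Phi(x_*)]}dx\le\sqrt2+4\|D\|\sqrt{\gamma b\cN}.
\end{equation}
The three steps together prove \eq{main1}.

{\em Two-level atoms.--}
We now take $A=\epsilon\sigma_z$ with $\epsilon=\omega_0/2\geq0$, and $D=\sigma_x$. The matrix $A+xD$ has eigenvalues $\pm E$, where $E=\sqrt{\epsilon^2+x^2}$. For $X=\theta\sigma_z$, the minimum in \eq{Lambda} has $\psi'(\mu\pm\theta)=1\pm m$ with $m=\partial_\theta\Lambda$. Eliminating $\mu$ gives $t\equiv(1+\eta)\theta=t_r(m)$, where
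\begin{equation}\label{tr}
t_r(m)=\frac{\artanh m-\artanh rm}{1-r}=\sum_{j\ge0}\frac{1+r+\dots+r^{2j}}{2j+1}\,m^{2j+1}.
\end{equation}
The series is defined on the closed interval $-1\le r\le1$, and $1+r+\dots+r^{2j}\ge\frac12$ there. Hence $t_r$ has an inverse $m_r(t)$ on the real line, analytic in $t$ and $r$, and
\begin{equation}\label{Phi2}
\Phi(x)=\frac{bx^2}{2\gamma}-L_r(bE),\qquad L_r(t)=\int_0^tm_r(t')\,dt' .
\end{equation}

It follows that
\begin{equation}
\frac{\partial\Phi}{\partial(x^2)}=\frac b{2\gamma}\Big[1-\frac{\gamma m}{E}\Big]
=\frac b{2\gamma}\Big[1-\frac{b\gamma\,m}{t_r(m)}\Big],\qquad m=m_r(bE).
\end{equation}
Since $t_r(m)/m$ is a series in $m^2$ with positive coefficients, $\Phi$ has a positive second derivative with respect to $x^2$. The minimizers $\pm x_*$ are thus unique up to sign and continuous in $b$ and $r$. We denote the values of $E$ and $m$ there by $E_*$ and $m_*$. They satisfy $\gamma m_*\le E_*$, with equality in the superradiant phase $x_*\neq0$.

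Let $m_c=\epsilon/\gamma=\omega\omega_0/4g^2$. For $m_c\ge1$ the system is always normal. For $m_c<1$ there is exactly one transition. It is continuous and occurs at $b_c=t_r(m_c)/(\gamma m_c)$, that is, at
\begin{equation}\label{Tc}
\tanh\frac{\omega_0}{2T_c}=\frac{m_c}{1+\eta(1-m_c^2)} .
\end{equation}
For $\omega_0=0$ these expressions are read as limits. At $\eta=0$ we recover the known critical line \cite{HL73a,CGW73}. The critical temperature increases strictly with $\eta$.

{\em The partition function at finite size.--}
Equation~\eqref{main1} is too coarse for the specific heat, so we now determine the missing factor. Fix $\omega$, $\omega_0$ and $g$. As $\cN\to\infty$, uniformly in $\eta$ and for $b$ in any compact subset of $(0,\infty)$,
\begin{equation}\label{main2}
Z=[1+o(1)]\,\frac{\Xi(0)}{\beta\omega}\,\mathcal R\,
\sqrt{\frac{b\cN}{2\pi\gamma(1+rm_*^2)}}\int_{-\infty}^\infty e^{-\cN\Phi(x)}dx,
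\qquad
\mathcal R=\frac{e^{\beta\omega/2}\,S(2\beta E_*)}{S(\beta\Omega_+)S(\beta\Omega_-)} .
\end{equation}
Here $S(y)=\sinh(y/2)/(y/2)$, and $\Omega_\pm\ge0$ are the polariton frequencies defined by
\begin{equation}\label{Omega}
(\Omega^2-\omega^2)(\Omega^2-4E_*^2)=\omega^2\omega_0^2\,\gamma m_*/E_* ,
\end{equation}
whose right side is zero for $\omega_0=0$. Determinants of this type were obtained for distinguishable atoms, in each phase separately, in Refs.~\cite{PF82,AP11}. Equation~\eqref{main2} covers every statistics and filling and includes the critical point. We derive the static factor first and then $\mathcal R$.

{\em Static field.--}
Write $\Xi(\theta)$ for $\Xi(\theta\sigma_z)$. For bosons, $\Xi(\theta)$ is the coefficient of $z^N$ in $(1-2z\cosh\theta+z^2)^{-N_s}$, which is the Gegenbauer polynomial $C_N^{(N_s)}(\cosh\theta)$. For fermions it is $(-1)^NC_N^{(-N_s)}(\cosh\theta)$. The Gegenbauer equation \cite{Sze75} is a polynomial identity in the upper index, so in both cases
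\begin{equation}
\Xi''+(N/\eta)\coth\theta\;\Xi'=N(N+N/\eta)\,\Xi .
\end{equation}
In this section $m=\Xi'/(N\Xi)$ is the exact polarization, and a dot denotes the derivative with respect to $t=(1+\eta)\theta\ge0$. Then
\begin{equation}\label{riccati}
\frac r\cN\dot m+rm^2+\frac m\rho=1,\qquad \rho=\frac{y}{1-r},\qquad y=\tanh[(1-r)t].
\end{equation}
This also holds for $\eta=0$. By \eq{tr}, $m_r$ solves the same equation without the first term.

We need a bound on $\dot m$ that is uniform in $r$. We have $0\le m\le1$, $\dot m\ge0$, and $\dot m\to0$ as $t\to\infty$. At $t=0$, \eq{riccati} gives $\dot m=1/(1+r/\cN)$. At a maximum of $\dot m$ with $t>0$, the derivative of \eq{riccati} gives
\begin{equation}
(1+2\eta my)\,\dot m=(1-y^2)\,m/\rho .
\end{equation}
Now $1+2\eta my\ge1-y$, and \eq{riccati} implies $m/\rho\le2+\dot m/\cN$. Thus $\dot m\le4+2\dot m/\cN$ at such a maximum, and $\dot m\le8$ everywhere once $\cN\ge4$.

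Subtracting the equations for $m$ and $m_r$ gives
\begin{equation}\label{diff}
\cN(m-m_r)=-\frac{r\rho\,\dot m}{1+r\rho(m+m_r)} .
\end{equation}
The denominator is at least $1-\tanh2t$, and $\rho\le t$. Hence $m-m_r=O(1/\cN)$ on bounded intervals of $t$, uniformly in $r$. Using $\rho=m_r/(1-rm_r^2)$, the right side of \eq{diff} becomes $-rm\dot m/(1+rm^2)+O(1/\cN)$. Since $\ln[\Xi(\theta)/\Xi(0)]=\cN\int_0^tm\,dt'$, integration yields
\begin{equation}\label{static}
\frac{\Xi(\theta)}{\Xi(0)}=\frac{e^{\cN L_r(t)}}{\sqrt{1+rm_r(t)^2}}\,[1+O(1/\cN)] .
\end{equation}

To prove a uniform statement it suffices to consider sequences along which $b$ and $r$ converge. Large $|x|$ contribute negligibly to both $\int w\,dx$ and $\int e^{-\cN\Phi}dx$, because $m\le1$ and $m_r\le1$ give Gaussian tails. On bounded sets \eq{static} applies, so the normalized weight $w$ concentrates at the limiting values of $\pm x_*$. This proves \eq{main2} with $Z_{\rm cl}$ in place of $Z$ and without the factor $\mathcal R$.

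{\em Quantum fluctuations.--}
It remains to show that $Z/(Z_{\rm cl}\mathcal R)\to1$. If $\beta=(1-r)b\to0$, this follows from \eq{sandwich} and $\mathcal R\to1$. We therefore assume that $\beta$ has a positive limit.

We use the Feynman-Kac formula for the photon coordinate \cite{Sim05} and separate each closed path into its time average and a Brownian loop with zero mean,
\begin{equation}
\zeta(\tau)=\sqrt{\frac2\beta}\sum_{n\ge1}\frac{\alpha_n\cos\nu_n\tau+\alpha_n'\sin\nu_n\tau}{\nu_n},
\qquad \nu_n=\frac{2\pi n}\beta .
\end{equation}
The $\alpha_n$ and $\alpha_n'$ are independent standard normal variables. The atoms see the field $x+\xi(\tau)$, where $\xi=\omega\sqrt{\gamma/N}\,\zeta$.

Let $G$ be the time-ordered exponential of $-[\epsilon\sigma_z+(x+\xi)\sigma_x]$ over $[0,\beta]$. It has unit determinant, and its entries are nonnegative in a suitably phased eigenbasis of $\sigma_x$. Hence $\tr G\ge2$, and the eigenvalues of $G$ are $e^{\pm\vartheta}$ with $\vartheta\ge0$. The many-particle trace depends only on these eigenvalues and equals $\Xi(\vartheta)$. This gives the exact formula
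\begin{equation}\label{FK}
\frac Z{Z_{\rm cl}}=e^{\beta\omega/2}\Big\langle\frac{\int W(x,\zeta)\,dx}{\int w(x)\,dx}\Big\rangle_\zeta,\qquad
W=\exp\Big[-\frac{\beta Nx^2}{2\gamma}-\frac{\omega^2}2\int_0^\beta\zeta^2d\tau\Big]\,\Xi(\vartheta).
\end{equation}
For $\epsilon=0$ we have $\vartheta=\beta|x|$, and the Gaussian average equals $1/S(\beta\omega)$, as required. So let $\epsilon>0$.

We have $\vartheta\le\ln\|G\|\le\int_0^\beta E(x+\xi(\tau))\,d\tau$, and $\ln\Xi$ is convex and increasing on $[0,\infty)$. Applying Jensen's inequality twice, as in Symanzik's argument \cite{Sym65}, we obtain
\begin{equation}\label{dom}
W(x,\zeta)\le\frac1\beta\int_0^\beta w\big(x+\xi(\tau)\big)\,d\tau .
\end{equation}
The ratio inside the average in \eq{FK} is therefore at most $1$, even at the critical point. By dominated convergence, we only need its limit for a fixed continuous loop, that is, for fixed $\alpha_n$ and $\alpha_n'$.

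For such a loop $\sup|\xi|=O(N^{-1/2})$. By \eq{dom}, $\int W\,dx$ is then also dominated by arbitrarily small neighborhoods of $\pm x_*$. For bounded $x$ we expand $\tr G$ in $\xi$. The linear term vanishes because $\int\xi\,d\tau=0$. So does the quadratic term arising from the part of $\sigma_x$ that commutes with $\epsilon\sigma_z+x\sigma_x$. What remains is
\begin{equation}
2\cosh\vartheta=2\cosh\beta E+\frac{\epsilon^2}{E^2}\int_0^\beta\!\!\int_0^\beta
\xi(\tau)\xi(\tau')\cosh[(\beta-2|\tau-\tau'|)E]\,d\tau d\tau'+O(N^{-3/2}).
\end{equation}
The kernel has Fourier transform $4E\sinh(\beta E)/(\nu_n^2+4E^2)$, and $\beta E$ is bounded away from zero. Thus
\begin{equation}
N(\vartheta-\beta E)=\frac{\gamma\omega^2\omega_0^2}{2E}\sum_{n\ge1}\frac{\alpha_n^2+\alpha_n'^2}{\nu_n^2(\nu_n^2+4E^2)}+O(N^{-1/2}).
\end{equation}
By \eq{diff}, $\ln[\Xi(\vartheta)/\Xi(\beta E)]=N(\vartheta-\beta E)[m_r(bE)+o(1)]$. It follows that $W/w=e^{-Q(x)}+o(1)$, uniformly for bounded $x$, with the continuous function
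\begin{equation}
Q(x)=\frac12\sum_{n\ge1}(\alpha_n^2+\alpha_n'^2)\frac{\omega^2}{\nu_n^2}
\Big[1-\frac{\omega_0^2\,\gamma m_r(bE)/E}{\nu_n^2+4E^2}\Big].
\end{equation}
The ratio in \eq{FK} is therefore $e^{-Q(x_*)}+o(1)$. At $x_*$ every bracket is nonnegative, because $\gamma m_*\le E_*$ and $\omega_0\le2E_*$. The Gaussian average is
\begin{equation}
\langle e^{-Q(x_*)}\rangle_\zeta=\prod_{n\ge1}\frac{\nu_n^2(\nu_n^2+4E_*^2)}{(\nu_n^2+\Omega_+^2)(\nu_n^2+\Omega_-^2)}
=\frac{S(2\beta E_*)}{S(\beta\Omega_+)S(\beta\Omega_-)},
\end{equation}
which completes the proof of \eq{main2}.

{\em Thermodynamic behavior.--}
We turn to the specific heat $C=\beta^2\partial_\beta^2\ln Z$, along any sequence with $\cN\to\infty$ and convergent $r$. If $b$ tends to a positive finite value different from the limit of $b_c$, then $C/\cN$ tends to
\begin{equation}\label{cNS}
c_{\rm n}=\frac{t^2}{t'}\quad\text{(normal phase)},\qquad
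c_{\rm s}=\frac{t^2}{t'-t/m}\quad\text{(superradiant phase)},
\end{equation}
where $m=m_*$, $t=t_r(m)$ and $t'=dt_r/dm$. The jump at $m=m_c$ is $\Delta=t^3/[t'(mt'-t)]$. In the critical window $b=b_c(1+s/\sqrt\cN)$ we have, locally uniformly in $s$,
\begin{equation}\label{window}
\frac C\cN\to c_{\rm n}+2\Delta\,V\big(\sqrt{2\Delta}\,s\big),\qquad
V(z)=\frac{d^2}{dz^2}\ln\int_{-\infty}^\infty e^{zu^2-u^4}du ,
\end{equation}
with $c_{\rm n}$ evaluated at $m_c$. The quartic weight is the one known from the classical Curie-Weiss model \cite{EN78}.

To derive these limits, consider $f(s)=\ln Z$ at inverse temperature $\beta(1+s/\sqrt\cN)$. Up to a constant, $f$ is a cumulant generating function, and $C/\cN=(1+s/\sqrt\cN)^2f''(s)$. Suppose that $f$ converges for all real $s$ after subtraction of an $\cN$-dependent affine function. The corresponding Laplace transforms are then bounded on vertical strips, so Vitali's theorem gives locally uniform convergence of $f''$ on the real axis. The prefactor in \eq{main2} changes only by a factor $1+o(1)$ with $s$. It thus suffices to study $\int e^{-\cN\Phi}dx$.

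Away from $b_c$ the minima are nondegenerate, and Laplace's method gives $C/\cN\to-b^2\partial_b^2\min\Phi$. In the normal phase $-\min\Phi=L_r(b\epsilon)$. In the superradiant phase $-\partial_b\min\Phi=\gamma m^2/2+\epsilon^2/2\gamma$, with $b\gamma=t_r(m)/m$. Differentiation gives \eq{cNS}.

Near $b_c$ we write $\Phi=-L_r(b\epsilon)+\phi_2x^2+\phi_4x^4+O(x^6)$, where $\phi_2(b_c)=0$, $\phi_2'(b_c)<0$ and $\phi_4>0$. Minimizing this expression shows that $\Delta=b_c^2\phi_2'^2/2\phi_4$. With $x=(\cN\phi_4)^{-1/4}u$, the $x$-dependent part of $-\cN\Phi$ tends to $\sqrt{2\Delta}\,su^2-u^4$. The positive second derivative of $\Phi$ in $x^2$ justifies dominated convergence on bounded $x$ intervals, and the tails are negligible as before. Finally, $\cN L_r(b\epsilon)$ equals an affine function of $s$ plus $c_{\rm n}s^2/2+o(1)$. This proves \eq{window}.

The function $V$ is the variance of $u^2$ in the quartic weight. Integration by parts gives $4\langle u^4\rangle-2z\langle u^2\rangle=1$, so $V\le\frac14$ for $z\le0$. For $z\to\infty$, Laplace's method gives $V=\frac12+\frac1{2z^2}+o(z^{-2})$. Hence $V$ attains a maximum above $\frac12$ at a positive $z$. The specific heat therefore has a peak below $T_c$, at a relative distance of order $\cN^{-1/2}$, whose limiting height exceeds $c_{\rm n}+\Delta$. This establishes the $N^{-1/2}$ shift fitted in Ref.~\cite{ABEB12} and extends it to all couplings and fillings.

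{\em From the Dicke case to a single site.--}
At ultra-strong coupling, $m_c\to0$, the crossover of Ref.~\cite{ABEB12} takes the closed form
\begin{equation}
T_c=\frac{2g^2}\omega(1+\eta),\qquad
\frac{\cN\Delta}{N}=\frac{3(1+\eta)}{2(1+3\eta+3\eta^2)},\qquad \eta=\pm\frac N{2N_s},
\end{equation}
where $\cN\Delta/N$ is the jump of the specific heat per particle.

The results above require only $\cN\to\infty$, so they also cover bosons with $1\ll N_s\ll N$. There $\cN\simeq2N_s$ and $T_c\simeq(g^2/\omega)(1-m_c^2)N/N_s$. The transition thus survives without a macroscopic number of sites. It moves to high temperature and has relative width of order $N_s^{-1/2}$.

If instead $N_s$ and $b$ stay fixed as $N\to\infty$, then $\beta\to0$ and $Z/Z_{\rm cl}\to1$. The number of configurations with $n$ particles in one level is $\binom{n+N_s-1}{n}\binom{N-n+N_s-1}{N-n}$. Hence $u=1-2n/N$ acquires a density proportional to $(1-u^2)^{N_s-1}$ on $[-1,1]$, and dominated convergence gives
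\begin{equation}
\frac{\beta\omega Z}{\Xi(0)}\to\sqrt{\frac{bN_s}{\pi\gamma}}\int e^{-N_sbx^2/\gamma}\,\big\langle e^{2N_sbEu}\big\rangle_u\,dx .
\end{equation}
This is positive and analytic for $b>0$. For $m_c<1$, a sharp transition of bosons therefore occurs precisely when $N_s$ diverges along with $N$.

{\em Multi-level atoms.--}
For $d>2$ the statistics can also decide the order of the transition. We assume a parity symmetry, that is, a unitary matrix that commutes with $A$ and anticommutes with $D\ne0$. We call the transition continuous if the minimizers of $\Phi$ leave $x=0$ continuously on cooling, and first order if they jump. Define
\begin{equation}
k=\eta(1+\eta),\qquad \sigma^2=\frac1d\tr D^2,\qquad K=\frac{\tr D^4}{d\,\sigma^4}.
\end{equation}
A useful example is the star atom, in which one level couples equally to all the others. After normalization, its $D$ has eigenvalues $\pm1$ and $d-2$ zeros, so that $K=d/2$. In the ultra-strong coupling limit $A=0$, the following statements hold.
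\begin{itemize}
\item[(i)] If $(1+6k)(K-2)>1$, the transition is first order.
\item[(ii)] For fermions with $N/(dN_s)\ge(3-\sqrt3)/6$, i.e., $k\le-\frac16$, the transition is continuous for every $D$. For every other $\eta$ it is first order for some $D$.
\item[(iii)] For bosonic or distinguishable star atoms, the transition is continuous if and only if $(1+6k)(d-4)\le2$.
\end{itemize}
In particular, five-level star atoms order continuously when they are distinguishable. As bosons they have a tricritical point at $k=\frac16$, or
\begin{equation}
\frac N{N_s}=\frac52\Big(\sqrt{5/3}-1\Big)\approx0.73,
\end{equation}
and a first-order transition at all higher fillings.

To prove (i)--(iii), put $h=\beta x$ and $\lambda(h)=\Lambda(hD)$, which is even in $h$. Then $\Phi=(1+\eta)[Th^2/2\gamma-\lambda(h)]$, and $T_c=\gamma\sup_h2\lambda(h)/h^2$. The ratio $\lambda(h)/h^2$ vanishes as $h\to\infty$. The first four derivatives of $\psi$ at zero are $1$, $1+\eta$, $(1+\eta)(1+2\eta)$ and $(1+\eta)(1+6k)$. The minimum in \eq{Lambda} lies at $\mu=-(1+2\eta)\sigma^2h^2/2+O(h^4)$, and we find
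\begin{equation}\label{quartic}
\frac{\lambda(h)}{1+\eta}=\frac{\sigma^2h^2}2+\big[(1+6k)(K-2)-1\big]\frac{\sigma^4h^4}{24}+O(h^6).
\end{equation}
If the quartic coefficient is positive, the supremum exceeds its value at $h=0$, and the minimizer jumps. This proves (i). Conversely, the transition is continuous if
\begin{equation}\label{subG}
\lambda(h)<\tfrac12(1+\eta)\sigma^2h^2\qquad\text{for all }h\ne0 .
\end{equation}

{\em Fermions.--}
We use the inequality
\begin{equation}\label{three}
1+2p(\cosh u-1)<e^{pu^2}\qquad(p\ge\tfrac16,\ u\ne0),
\end{equation}
known from the theory of sub-Gaussian three-point distributions \cite{AMA25}. It follows by comparing Taylor coefficients, since $(2n)!\ge2\cdot6^{n-1}n!$, strictly for $n\ge3$. For $k\le-\frac16$ it gives
\begin{equation}
\psi(u)+\psi(-u)=|\eta|^{-1}\ln[1+2|k|(\cosh u-1)]<(1+\eta)u^2 .
\end{equation}
Choosing $\mu=0$ in \eq{Lambda} and pairing opposite eigenvalues of $D$ yields \eq{subG}. If $k>-\frac16$, a star atom with large $d$ satisfies (i). This proves (ii).

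{\em Bosons.--}
The ``only if'' part of (iii) is (i) with $K=d/2$. Suppose then that $(1+6k)(d-4)\le2$ and $\eta\ge0$, which forces $d\le6$. For $\eta=0$ we have $\lambda=\ln[1+\frac2d(\cosh h-1)]$, and \eq{three} applies.

For $\eta>0$ and $h>0$, put $z=re^\mu$. The mean occupations of the two coupled eigenstates are $n_\pm=ze^{\pm h}/(1-ze^{\pm h})$, and that of each uncoupled one is $n=z/(1-z)$. With $p=n(1+n)$ and $Y=[1-2p(\cosh h-1)]^{-1}>1$, direct substitution gives
\begin{equation}
n_+-n_-=2pY\sinh h,\qquad 1+n_++n_-=(1+2n)Y .
\end{equation}
The constraint $n_++n_-+(d-2)n=d\eta$ becomes $(1+2n)(Y-1)=d(\eta-n)$, so $0<n<\eta$.

Comparison of Taylor coefficients shows that $\sinh h<h[1+\frac13(\cosh h-1)]$. Using $2pY(\cosh h-1)=Y-1$ and $k-p=(\eta-n)(1+\eta+n)$, we obtain
\begin{equation}
\frac{n_+-n_-}{2h}<p+\Big(p+\frac16\Big)(Y-1)=k+\frac{\eta-n}{1+2n}\,R(n),
\end{equation}
where
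\begin{equation}
R(n)=d\Big(n^2+n+\frac16\Big)-(1+2n)(1+\eta+n).
\end{equation}
The function $R$ is convex, with $R(0)=d/6-1-\eta\le0$ and $R(\eta)=[(1+6k)(d-4)-2]/6\le0$. Hence $R\le0$ on $[0,\eta]$. It follows that $\lambda'(h)=(n_+-n_-)/(d\eta)<(1+\eta)\sigma^2h$. Integration gives \eq{subG} and proves (iii).

{\em The order of the transition at finite coupling.--}
For fixed $\eta$, $A$ and $D$, the conclusions (i)--(iii) remain true at all sufficiently large finite $g$, provided $(1+6k)(K-2)\ne1$. This condition is automatic for $k\le-\frac16$, because $K\ge1$ and $k\ge-\frac14$.

To see this, measure energies in units of $\gamma$, so that large $g$ means small $A$. By parity and the implicit function theorem, $F(h,X)=[\Lambda(X+hD)-\Lambda(X)]/h^2$ is analytic in $h^2$ and in the parity-even matrix $X$. Moreover
\begin{equation}
\Phi(x)-\Phi(0)=bx^2\big[\tfrac12-\beta F(\beta x,-\beta A)\big].
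\end{equation}
All minimizers obey $|x|\le\|D\|$, by the Lipschitz bound on $\Lambda$. For $\beta\le\beta_1$, only a compact set of arguments of $F$ is therefore involved.

In case (i), choose $\beta_1$ with $F(0,0)<1/(2\beta_1)<\max_hF(h,0)$. At $A=0$ the bracket is positive on a fixed interval $|x|\le\delta$ for all $\beta\le\beta_1$, and it is negative somewhere at $\beta_1$. Both properties persist for small $A$, so the minimizer still jumps.

In the continuous cases, take any $\beta_1>1/[2F(0,0)]$. We have $F(h,0)<F(0,0)$ for $h\neq0$, with a negative $h^2$ derivative at zero by \eq{quartic}. Both properties persist on the compact set for small $A$. Also, $\beta F(0,-\beta A)$ still crosses $\frac12$ exactly once on $[0,\beta_1]$, with positive slope. The minimizer thus still leaves zero continuously.

{\em Conclusion and outlook.--}
We have obtained the free energy of the Dicke model with degenerate sites for all couplings, level structures and fillings. For two levels, the crossover between Bose statistics and distinguishable atoms is a line of continuous transitions with a single scaling function, in which $\cN=N/(1+\eta)$ plays the part of the system size. For more levels, Bose bunching can make the transition first order, while Pauli blocking near half filling keeps it continuous at strong coupling.

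The sharp formula, \eq{main2}, has been proved here only for $d=2$, and we have not quantified how large $g$ must be for (i)--(iii) to persist. Outside these cases the order follows from minimizing \eq{Phi}, but we have no general classification. A further question is how a spread of site energies, which allows Bose-Einstein condensation to compete with superradiance \cite{PSZ13}, modifies the dense limit.

\end{document}
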